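\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\setlist[enumerate]{label=(\roman*)}

\title{\Large\textbf{Grids of hyperplanes with touching inscribed quadrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobenko and Fairley proved that a generic grid of lines in the projective plane admits touching inscribed conics if and only if its lines are tangent to a conic. We extend this theorem to grids of hyperplanes in every dimension. We bound the number of parameters on which the touching inscribed quadrics can depend, and show that the bound is attained exactly when the hyperplanes osculate a rational normal curve. If the grid has at least eleven cells in each direction, then one instance of touching inscribed quadrics already forces the curve, subject to a condition which is void in the plane and which in $3$-space says that neighbouring quadrics are distinct. Neither hypothesis can be omitted. In $3$-space the remaining instances are also described. The proof rests on a sharpening of the planar theorem, in which touching conics are required only around every second vertex.
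\end{abstract}

\section{Introduction}

Line grids with touching inscribed conics were introduced by Bobenko and Fairley \cite{BF} as a projective counterpart of incircular nets \cite{AB}. Every quadrilateral of such a grid carries an inscribed conic, and the conics of neighbouring quadrilaterals touch their common line at the same point. The main theorem of \cite{BF} (Theorem~7, with Corollary~4) says that, for a generic grid with at least $2\times2$ cells, three properties are equivalent: there is one instance of touching inscribed conics, there is a $1$-parameter family of instances, and all the lines are tangent to a conic.

These grids are planar Koenigs nets. Affolter and Fairley \cite{AF} generalised the theorem to two-dimensional Koenigs nets in $\PP^{2d}$ whose parameter lines span $d$-dimensional subspaces: generically, these subspaces are tangent to a common quadric. Incircular nets also have analogues on lattices of higher dimension, formed by planes and inscribed spheres \cite{AB}. To our knowledge, the corresponding projective problem has not been treated.

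In this paper we consider generic $m_1\times\dots\times m_n$ grids of hyperplanes in $\PP^n$, $m_a\ge2$, whose cuboids carry touching inscribed quadrics. One might expect the conic to be replaced by a common tangent quadric, but such a quadric need not exist. The role of the conic is taken by a rational normal curve. In Section~\ref{sec:porism} we show that the instances of touching inscribed quadrics depend on at most
\begin{equation}\label{eq:N}
N:=\sum_{1\le a<b\le n}\frac{m_1m_2\cdots m_n}{m_am_b}
\end{equation}
parameters, with equality if and only if the hyperplanes osculate a rational normal curve. For $n=2$ this gives $N=1$, and for $n=3$ it gives $N=m_1+m_2+m_3$.

Our main result is Theorem~\ref{thm:main}. It adds that, if all $m_a\ge11$, a single \emph{strict} instance forces the rational normal curve. In the plane every instance is strict. In $\PP^3$ an instance is strict if and only if neighbouring quadrics are distinct. In any dimension, strictness follows from one inequality at one vertex. Section~\ref{sec:space} describes the instances in $\PP^3$ without assuming strictness. Section~\ref{sec:examples} shows that, for every $n\ge3$, neither strictness nor a lower bound on the size can be omitted. We do not know the least number that can replace $11$.

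The proof uses a result in the plane, Theorem~\ref{thm:checker}, which itself strengthens the theorem of \cite{BF}. Colour the vertices of a line grid like a checkerboard, and require touching inscribed conics only in the $2\times2$ blocks around the black vertices. These grids are exactly the projections of certain pairs of spatial polygons, and their lines are tangent alternately to two conics. One further block, around any white vertex, makes the two conics coincide. The spatial polygons have the incidence pattern that Bobenko, Schief and Techter \cite{BST} found in the Laguerre geometry of checkerboard incircular nets.

\section{Preliminaries}

This section collects notation and classical facts, which can be found in \cite[Chapter~4]{GH} and \cite{Harris}.

Let $V$ be the dual space of $\R^{n+1}$. Hyperplanes of $\PP^n$ are points of $\PP(V)$, and we use the same letter for a hyperplane and a representative vector. A set of points of a $d$-dimensional projective space is \emph{generic} if any $d+1$ or fewer of them are linearly independent.

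A \emph{dual quadric} is a symmetric bilinear form $Q$ on $V$, possibly degenerate or zero. We write $Q(x):=Q(x,x)$ and $Qx:=Q(x,\cdot)\in\R^{n+1}$. If $Q$ is non-degenerate, then the hyperplanes $x$ with $Q(x)=0$ are the tangent hyperplanes of a non-degenerate quadric, and $[Qx]$ is the tangency point. For $u,w\in\R^{n+1}$, let $u\cdot w$ be the dual quadric with $(u\cdot w)(x)=x(u)x(w)$. For a set $Y$ of points, $I(Y)$ is the vector space of quadratic forms vanishing on $Y$.

Let $\Phi$ be the intersection of independent hyperplanes $x_1,\dots,x_r$. The hyperplanes of $\Phi$ are the points of $\PP(V/\langle x_1,\dots,x_r\rangle)$. Thus, cutting hyperplanes with $\Phi$ amounts to projecting $\PP(V)$ from $x_1,\dots,x_r$, and the dual quadrics \emph{in $\Phi$} are the forms with $Qx_1=\dots=Qx_r=0$. If a generic set is projected from some of its points, then the other points remain generic.

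A \emph{rational normal curve} in $\PP^d$ is a projective image of the curve $[1,t,\dots,t^d]$, $t\in\R\cup\{\infty\}$. For $d=2$ it is a conic and for $d=3$ a twisted cubic. Hyperplanes \emph{osculate} a rational normal curve of $\PP^n$ if and only if they lie on a rational normal curve of $\PP(V)$. We always work with the latter curve.

\begin{prop}\label{prop:rnc}
Let $\Gamma\subset\PP^d$, $d\ge2$, be a rational normal curve.
\begin{enumerate}
\item The space $I(\Gamma)$ has dimension $\binom d2$ and its common zero set is $\Gamma$. If $Y\subset\Gamma$ has more than $2d$ points, then $I(Y)=I(\Gamma)$.
\item Any $d+3$ generic points lie on exactly one rational normal curve.
\item For $d\ge3$, the projection of $\Gamma$ from a point $x$ lies on a rational normal curve of $\PP^{d-1}$ if and only if $x\in\Gamma$.
\end{enumerate}
\end{prop}

For (iii), note that the degree of the image divides $d$ when $x\notin\Gamma$.

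\begin{thm}[Castelnuovo]\label{thm:cast}
Let $Y\subset\PP^d$, $d\geq1$, be generic. If $|Y|\ge2d+1$, then $\dim I(Y)\le\binom d2$. If $d\ge2$, $|Y|\ge2d+3$ and $\dim I(Y)=\binom d2$, then $Y$ lies on a rational normal curve.
\end{thm}

The theorem is usually stated over $\mathbb C$. For real points the curve is real, since it is determined by $d+3$ of them.

\section{Grids of cuboids with touching inscribed quadrics}

\subsection{Linearisation}

A \emph{generic $m_1\times\dots\times m_n$ grid} in $\PP^n$ consists of $n$ families of hyperplanes $X^a=\{x^a_0,\dots,x^a_{m_a}\}$ which together are generic. We always assume $m_a\ge2$. The \emph{cell} $c=(c_1,\dots,c_n)$, $1\le c_a\le m_a$, is the cuboid whose \emph{facets} are the $2n$ hyperplanes $x^a_{c_a-1},x^a_{c_a}$. Two cells are \emph{neighbours} if they differ by $1$ in exactly one index. Their \emph{common facet} is the hyperplane between them.

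\begin{defn}
A quadric is \emph{inscribed} in a cell if it is non-degenerate, it is tangent to all the facets, and the tangency point of a facet never lies in a facet of another family. An \emph{instance of touching inscribed quadrics} consists of an inscribed quadric for each cell, such that the quadrics of neighbouring cells have the same tangency point on their common facet.
\end{defn}

For $n=2$ these are the non-degenerate touching inscribed conics of \cite{BF}, whose tangency points are distinct from the vertices.

\begin{defn}
A \emph{field} assigns to each cell $c$ a dual quadric $Q_c$ that vanishes on the facets of $c$, such that $Q_cx=Q_{c'}x$ whenever $c,c'$ are neighbours with common facet $x$. The vector space of fields is denoted by $\F$.
\end{defn}

\begin{lem}\label{lem:linear}
The instances correspond bijectively to the fields, taken up to a common factor, in which every $Q_c$ is non-degenerate and $Q_c(x,y)\ne0$ for all facets $x,y$ of $c$ from different families.
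\end{lem}

\begin{proof}
Such a field defines an instance. Conversely, represent an instance by forms $Q_c$. For neighbours with common facet $x$ we have $Q_cx=\lambda_{cc'}Q_{c'}x$ with $\lambda_{cc'}\ne0$. Consider four cells around a face $x\cap y$ of codimension two. For any two neighbours among them, $\lambda_{cc'}=Q_c(x,y)/Q_{c'}(x,y)$. So the product of the $\lambda$ along this $4$-cycle is $1$. These $4$-cycles generate all cycles of neighbouring cells. Therefore the forms can be rescaled, uniquely up to a common factor, so that all $\lambda_{cc'}=1$.
\end{proof}

Thus the instances form an open subset of $\PP(\F)$. If this subset is non-empty, we call it a \emph{$k$-parameter family}, where $k=\dim\F-1$.

\subsection{Traces}

An \emph{interior flat} is a subspace $\Phi=\bigcap_{a\in S}x^a_{i_a}$, where $S\subset\{1,\dots,n\}$ and $0<i_a<m_a$. We allow $S=\emptyset$, which gives $\PP^n$. According to the dimension, we speak of interior vertices, lines, planes and hyperplanes. The families $X^b$, $b\notin S$, cut out a generic grid on $\Phi$.

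Let $Q$ be a field and let $x=x^a_i$ be an interior hyperplane. Each cell of the grid on $x$ lies between two neighbours $c,c'$ with $c_a=i$ and $c'_a=i+1$. The difference $Q_{c'}-Q_c$ is a dual quadric in $x$. By linearity, these differences form a field on $x$, which we call the \emph{trace} of $Q$ on $x$. Geometrically, two distinct touching quadrics span a dual pencil, and the trace is the member of the pencil that is flattened into the common facet.

Iterating, we obtain a trace on every interior flat. It does not depend on the order of the steps, because differences in different directions commute. The trace on an interior vertex $[v]$ is a multiple of $v\cdot v$, called the \emph{twist} at that vertex.

\begin{defn}
A field, or an instance, is \emph{twisted} if its twist is non-zero at some interior vertex. It is \emph{strict} if there is no interior plane on which its trace vanishes identically.
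\end{defn}

\begin{lem}\label{lem:twist}
A twisted field has non-zero twist at every interior vertex. In particular, it is strict. A field that is not twisted has zero trace on every interior line.
\end{lem}

\begin{proof}
Let the hyperplanes $x_0,\dots,x_m$ cut an interior line in the vertices $[v_0],\dots,[v_m]$. The trace on this line consists of forms $\lambda_j\,v_{j-1}\cdot v_j$ with $\lambda_jx_j(v_{j-1})=\lambda_{j+1}x_j(v_{j+1})$. So either all $\lambda_j$ vanish or none does. The forms $v_{j-1}\cdot v_j$ and $v_j\cdot v_{j+1}$ are independent. Hence either the trace on the line is zero, or the twist is non-zero at all of its interior vertices. Any two interior vertices are joined by a chain of interior lines, and every interior plane contains an interior vertex.
\end{proof}

\subsection{Porism}\label{sec:porism}

\begin{thm}\label{thm:porism}
For any generic grid in $\PP^n$, $n\ge2$, we have $\dim\F\le N+1$, with $N$ as in \eqref{eq:N}. Equality holds if and only if the hyperplanes osculate a rational normal curve. In that case the grid admits a twisted instance, and the instances form an $N$-parameter family.
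\end{thm}

\begin{proof}
Let $\F_r$ be the space of fields whose traces vanish on all interior flats of codimension greater than $r$. Then $0=\F_{-1}\subset\F_0\subset\dots\subset\F_n=\F$. By Lemma~\ref{lem:twist}, $\dim\F_n/\F_{n-1}\le1$.

Let $\Phi$ be an interior flat of codimension $r<n$, and let $I_\Phi$ be the space of dual quadrics in $\Phi$ that vanish on all hyperplanes of the grid on $\Phi$. This grid has at least $3(n-r)$ hyperplanes, so $\dim I_\Phi\le\binom{n-r}2$ by Theorem~\ref{thm:cast}. For $Q\in\F_r$, the trace on $\Phi$ is the same form in all cells, and hence it belongs to $I_\Phi$. This gives an injection
\begin{equation}\label{eq:inj}
\F_r/\F_{r-1}\longrightarrow\bigoplus_{\operatorname{codim}\Phi=r}I_\Phi .
\end{equation}
Therefore
\[
\dim\F-1\le\sum_S\binom{n-|S|}2\prod_{p\in S}(m_p-1)=\sum_{a<b}\ \sum_{S\not\ni a,b}\ \prod_{p\in S}(m_p-1)=N .
\]
Equality forces $\dim I_{\PP^n}=\binom n2$. For $n\ge3$ there are at least $3n\ge2n+3$ hyperplanes, and Theorem~\ref{thm:cast} gives a rational normal curve. For $n=2$ we obtain a conic, which is non-degenerate because it contains six generic points.

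Conversely, suppose that the hyperplanes lie on the curve $\Gamma$ given by $x(t)=(1,t,\dots,t^n)$. We may assume that $x^a_i=x(\alpha^a_i)$ with $\alpha^a_i\in\R$. Let $\Phi=\bigcap_{a\in S}x^a_{i_a}$ have codimension $r<n$. By Proposition~\ref{prop:rnc}, $I_\Phi$ has dimension $\binom{n-r}2$ and every $K\in I_\Phi$ vanishes on $\Gamma$. Therefore
\begin{equation}\label{eq:orthant}
Q_c:=\begin{cases}K&\text{if }c_a>i_a\text{ for all }a\in S,\\0&\text{otherwise}\end{cases}
\end{equation}
is a field in $\F_r$. Its trace is $K$ on $\Phi$ and zero on the other interior flats of codimension $r$. So \eqref{eq:inj} is surjective, and $\dim\F_{n-1}=N$.

It remains to find a twisted instance. Identify a form $Q$ with $Q(x(s),x(t))$, which is an arbitrary symmetric polynomial of degree at most $n$ in each of $s,t$. Put
\[
F^a_i(s,t):=(-1)^i\,\frac{(s-\alpha^a_{i-1})(t-\alpha^a_i)+(s-\alpha^a_i)(t-\alpha^a_{i-1})}{\alpha^a_i-\alpha^a_{i-1}},\qquad Q^*_c:=\prod_{a=1}^nF^a_{c_a}.
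\]
The roots of $F^a_i(t,t)$ are $\alpha^a_{i-1}$ and $\alpha^a_i$, and
\[
F^a_i(\alpha^a_i,t)=(-1)^i(t-\alpha^a_i)=F^a_{i+1}(\alpha^a_i,t).
\]
Hence $Q^*$ is a field. Its twists $\prod_a(F^a_{i_a+1}-F^a_{i_a})$ are non-zero. Thus $\dim\F=N+1$.

The form $(s-t)^n$ for even $n$, or $(s-t)^{n-1}(s+t)$ for odd $n$, belongs to $I(\Gamma)$. Its matrix is antidiagonal with no zero on the antidiagonal. Adding a suitable small multiple of $(s-t)^2$, we obtain a non-degenerate $Q^0\in I(\Gamma)$ with $Q^0(x,y)\ne0$ for all distinct hyperplanes $x,y$ of the grid. By Lemma~\ref{lem:linear}, the field $Q^0+\varepsilon Q^*_c$ is a twisted instance for small $\varepsilon\ne0$.
\end{proof}

On such a grid, the dual quadrics that vanish on the facets of a given cell $c$ form a space of dimension $\binom n2+1$, spanned by $I(\Gamma)$ and $Q^*_c$. So a general quadric inscribed in one cell extends to an instance, as in the planar porism of \cite{BF}.

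\section{Checkerboard line grids}

Consider a generic grid in $\PP^2$ with lines $k_i$ and $l_j$. The vertex $k_i\cap l_j$ is \emph{black} if $i+j$ is even and \emph{white} otherwise. In this section the indices may start at any integer, so that a shift of $j$ exchanges the colours.

We call an interior vertex $k_i\cap l_j$ a \emph{Koenigs vertex} if its six lines $k_{i-1},k_i,k_{i+1},l_{j-1},l_j,l_{j+1}$ are tangent to a non-degenerate conic. By \cite[Theorem~7]{BF}, this means that the four cells around it admit touching inscribed conics. A \emph{checkerboard grid} is a grid in which all interior vertices of one colour are Koenigs vertices.

The trace of an instance on a plane may consist of degenerate conics, so the theorem of \cite{BF} does not apply to it. The following lemma says what remains true.

\begin{lem}\label{lem:planar}
If a generic line grid carries a non-zero field, then the field is non-zero in every cell and the grid is a checkerboard grid. If the field is non-degenerate in some cell, then all interior vertices are Koenigs vertices.
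\end{lem}

\begin{proof}
Let a cell have black vertices $[u],[w]$ and white vertices $[v],[z]$. The dual conics that vanish on its four sides are the forms $\lambda\,u\cdot w+\mu\,v\cdot z$. Call the two summands the black part and the white part. For the side $k$ through $[u]$ and $[v]$,
\[
2(\lambda\,u\cdot w+\mu\,v\cdot z)k=\lambda k(w)\,u+\mu k(z)\,v,\qquad k(w)k(z)\ne0 .
\]
Since $u,v$ are independent, the black parts of a field form a field, and they vanish in all cells or in none. The same holds for the white parts. For a non-degenerate form, both parts are non-zero.

Suppose that the black parts are non-zero, and let $[u]=k_i\cap l_j$ be a black interior vertex. Write the four black parts around it as $u\cdot w_{\pm\pm}$, where $[w_{\pm\pm}]=k_{i\pm1}\cap l_{j\pm1}$. The field conditions say that $k_i(w_{+\sigma})=k_i(w_{-\sigma})$ and $l_j(w_{\sigma+})=l_j(w_{\sigma-})$ for both signs $\sigma$. Hence the non-zero form
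\[
w_{++}\cdot w_{--}-w_{+-}\cdot w_{-+}
\]
vanishes on $k_i$ and $l_j$, as well as on $k_{i\pm1}$ and $l_{j\pm1}$. It is non-degenerate because the six lines are generic. The white parts are treated in the same way.
\end{proof}

Project $\PP^3$ to $\PP^2$ from a point $O$ by $[u,h]\mapsto[u]$. A \emph{lift} of a line $k$ is a line that avoids $O$ and projects onto $k$. It is the graph of a linear function on the $2$-dimensional vector space underlying $k$. A lift of a set of lines is \emph{flat} if it lies in a plane, that is, if it comes from one linear function on $\R^3$.

Lemma~\ref{lem:lift} is classical. It is the idea of Dandelin's proof of Brianchon's theorem, and a dual version for bipartite frameworks is in \cite{BR}.

\begin{lem}\label{lem:lift}
Let $A,B$ be disjoint sets of at least three lines each, with $A\cup B$ generic. There is a non-flat lift in which every line of $A$ meets every line of $B$ if and only if all the lines are tangent to a non-degenerate conic. In any such lift, $A$ and $B$ lie in opposite rulings of a non-degenerate quadric.
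\end{lem}

\begin{proof}
Let the lines be tangent to the conic $\phi(u)=0$, where $\phi$ has signature $(+,+,-)$. On each of them, $\phi=s^2$ for a non-zero linear function $s$. The graphs of $\pm s$ are intersecting generators of the quadric $h^2=\phi(u)$, one from each ruling. Lift $A$ to one ruling and $B$ to the other.

Conversely, take a non-flat lift with the stated incidences. By genericity, the intersection points are distinct. If two lifted lines of $A$ met, their plane would contain the lift of $B$, and then the whole lift. So they are pairwise skew, and three of them lie on a non-degenerate quadric $\mathcal H$. A line with three points on $\mathcal H$ lies on $\mathcal H$. Hence $\mathcal H$ contains the lift of $B$, and then that of $A$, in opposite rulings. If $O\in\mathcal H$, then a generator through $O$ meets all lifted lines of $A$, and the lines of $A$ are concurrent. So $O\notin\mathcal H$. Every plane through a generator is tangent to $\mathcal H$. Therefore all the lines are tangent to the contour of $\mathcal H$ as seen from $O$, which is a non-degenerate conic.
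\end{proof}

Call two lines of the grid \emph{linked} if they are consecutive in one family or if they intersect at a black vertex.

\begin{thm}\label{thm:checker}
For a generic $m_1\times m_2$ line grid with $m_1,m_2\ge3$, the following are equivalent.
\begin{enumerate}
\item Every black interior vertex is a Koenigs vertex.
\item The grid has a non-flat lift in which any two linked lines meet.
\end{enumerate}
Suppose that these conditions hold. If one white interior vertex is a Koenigs vertex, then all the lines are tangent to one conic. If $m_1,m_2\ge5$, then in any case the lines with even index are tangent to a non-degenerate conic $\mathcal C_0$, and the lines with odd index are tangent to a non-degenerate conic $\mathcal C_1$.
\end{thm}

\begin{proof}
In this proof, all lifts are such that linked lines meet. The links among the sides of a cell $c$ form a $4$-cycle. So the lifts of $c$ form a $4$-dimensional vector space $W_c$, parametrised by the values at the four linking points. The flat lifts form a $3$-dimensional subspace. A neighbour $c'$ has one new side, and this side is linked with exactly two sides of $c$. Thus every lift of $c$ extends uniquely to $c'$. This defines an isomorphism $W_c\to W_{c'}$ that preserves flatness. In particular, a non-flat lift of the grid is non-flat on every cell.

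Among the six lines at a black interior vertex $k_i\cap l_j$, the links are exactly those between $\{k_{i-1},k_{i+1},l_j\}$ and $\{l_{j-1},l_{j+1},k_i\}$. So (ii) implies (i), by Lemma~\ref{lem:lift}.

Assume (i). We claim that, at each interior vertex $k_i\cap l_j$, every lift of an adjacent cell $c$ extends to the six lines. At a white vertex this holds because each of $k_{i\pm1},l_{j\pm1}$ is linked, among the six lines, only with $k_i$ and $l_j$. At a black vertex, Lemma~\ref{lem:lift} gives a non-flat lift, so the lifts of the six lines form a space of dimension at least $4$. Its restriction to $W_c$ is injective, and hence surjective.

By the claim, the four isomorphisms around any interior vertex compose to the identity. So a non-flat lift of one cell can be transported to all cells, independently of the path. The cells with a given line as a side form a connected set, and so they assign the same lift to that line. Any two linked lines are sides of a common cell. This proves (ii).

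Suppose that a white vertex is also a Koenigs vertex. It shares five lines with an adjacent black interior vertex, so both have the same conic $\mathcal C$. Thus $\mathcal C$ touches, say, four consecutive lines $k_i$ and three consecutive lines $l_j$. Let $l_j$ be an interior line such that $\mathcal C$ touches $l_j$ and one of $l_{j\pm1}$. One of the two middle lines $k_i$ meets $l_j$ at a black vertex. Five of the six lines of that vertex touch $\mathcal C$, and so the sixth does. Hence all $l_j$ touch $\mathcal C$. Exchanging the families, so do all $k_i$.

Finally, let $m_1,m_2\ge5$ and take a lift as in (ii). The lines of one parity include at least three from each family, and each of these $k_i$ is linked with each of these $l_j$. If their lifts lay in a plane, then so would the lift of every interior line of the other parity, since it meets two of them. The lift of some cell would be flat, which is impossible. So Lemma~\ref{lem:lift} gives $\mathcal C_0$ and $\mathcal C_1$.
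\end{proof}

The white vertex cannot be spared. The following example uses polygons on two hyperboloids, as in \cite{BST}.

\begin{ex}
Let $m_1,m_2\ge5$. Choose increasing angles $\theta_i\in(0,\pi)$ such that $\theta_{i+1}-\theta_i=2\beta_p$ for $i\equiv p\pmod2$, where $\beta_0\ne\beta_1$. Let $\hat k_i$ join the $i$-th and $(i+1)$-th of the points $(\cos\theta_i,\sin\theta_i,(-1)^i)$, and let $\hat l_i$ be its mirror image in the plane $y=0$. The lines $\hat k_i$ and $\hat l_j$ with $i\equiv j\equiv p$ lie in opposite rulings of
\[
\mathcal H_p:\quad x^2+y^2=\cos^2\beta_p+z^2\sin^2\beta_p .
\]
So linked lines meet. The two hyperboloids intersect only in the planes $z=\pm1$, and the vertices of the two polygons are distinct. Hence no three of the lines are concurrent, and their projection from a general point $O$ is a generic checkerboard grid. At most two planes through $\hat k_0$ are tangent to $\mathcal H_1$. If $O$ avoids them, then $k_0$ is not tangent to $\mathcal C_1$, and so $\mathcal C_0\ne\mathcal C_1$.
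\end{ex}

\section{Hyperplane grids with one instance of touching quadrics}

\subsection{Generic hyperplanes osculating a rational normal curve}

\begin{thm}\label{thm:main}
Consider a generic $m_1\times\dots\times m_n$ grid in $\PP^n$, $n\ge2$. If $n\ge3$, assume that all $m_a\ge11$. Then the following are equivalent.
\begin{enumerate}
\item The hyperplanes osculate a rational normal curve.
\item The grid admits an $N$-parameter family of touching inscribed quadrics.
\item The grid admits a twisted instance of touching inscribed quadrics.
\item The grid admits a strict instance of touching inscribed quadrics.
\item The line grid on every interior plane admits touching inscribed conics.
\end{enumerate}
For arbitrary $m_a\ge2$, conditions (i) and (ii) are equivalent and imply the others.
\end{thm}

For $n=2$ the only interior plane is $\PP^2$ and every instance is strict, so we recover the equivalences of \cite{BF}. For $n=3$, Lemma~\ref{lem:planar} shows that an instance is strict if and only if any two neighbouring quadrics are distinct.

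The proof needs a lemma that recovers a rational normal curve from five projections. For $n=3$ it concerns the vertices of quadratic cones through given points, that is, Weddle loci; see \cite{Ch} for background.

\begin{lem}\label{lem:proj}
Let $Y,P$ be disjoint sets in $\PP(V)$, $n\ge3$, with $Y\cup P$ generic, $|Y|\ge2n+3$ and $|P|\ge5$. Suppose that, for each $x\in P$, the projection of $Y$ from $x$ lies on a rational normal curve $\Gamma_x$. Then $Y\cup P$ lies on a rational normal curve.
\end{lem}

\begin{proof}
Put $I:=I(Y)$ and $I_x:=\{K\in I:Kx=0\}$. Then $I_x=I(\Gamma_x)$ has dimension $\binom{n-1}2$. For distinct $x,x'\in P$, the space $I_x\cap I_{x'}$ consists of the forms that vanish on the projection of $Y$ from $x,x'$. By Theorem~\ref{thm:cast}, its dimension is at most $\binom{n-2}2$. Hence
\begin{equation}\label{eq:sum}
\dim(I_x+I_{x'})\ge2\binom{n-1}2-\binom{n-2}2=\binom n2-1 .
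\end{equation}
Suppose that $Y$ does not lie on a rational normal curve. Then $\dim I\le\binom n2-1$ by Theorem~\ref{thm:cast}. So equality holds in \eqref{eq:sum} and $I=I_x+I_{x'}$. It follows that
\begin{equation}\label{eq:conj}
K(x,x')=0\quad\text{for all }K\in I\text{ and all distinct }x,x'\in P .
\end{equation}

If $n=3$, scale five points of $P$ so that $x_5=x_1+\dots+x_4$. Then \eqref{eq:conj} gives $K(x_i)=K(x_i,x_5)=0$ for $i\le4$. So every $K\in I$ is zero, which contradicts \eqref{eq:sum}.

If $n\ge4$, then equality in \eqref{eq:sum} and Theorem~\ref{thm:cast} show that the projection of $Y$ from $x,x'$ lies on a rational normal curve $\Gamma'$. Since $I(\Gamma')=I_x\cap I_{x'}\subset I(\Gamma_x)$, the projection from the image of $x'$ maps $\Gamma_x$ into $\Gamma'$. By Proposition~\ref{prop:rnc}(iii), the image of $x'$ lies on $\Gamma_x$. So does the image of a third point $x''\in P$. By \eqref{eq:conj}, all forms in $I(\Gamma_x)$ vanish on the line through these two points. This contradicts Proposition~\ref{prop:rnc}(i).

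Thus $Y$ lies on a rational normal curve $\Gamma$, and $I=I(\Gamma)$. For $x\in P$, the inclusion $I(\Gamma_x)\subset I(\Gamma)$ shows that the projection from $x$ maps $\Gamma$ into $\Gamma_x$. Hence $x\in\Gamma$.
\end{proof}

\begin{prop}\label{prop:rigid}
Consider a generic grid in $\PP^n$, $n\ge3$, with all $m_a\ge11$. If the line grid on every interior plane is a checkerboard grid, then the hyperplanes osculate a rational normal curve.
\end{prop}

\begin{proof}
Let $n=3$ and call the families $X,Y,Z$. Split $X=X_0\cup X_1$ and $Y=Y_0\cup Y_1$ by the parity of the index. Each part has at least six elements. By Theorem~\ref{thm:checker}, for each interior plane $z\in Z$ there is $p\in\{0,1\}$ such that each of $X_0\cup Y_p$ and $X_1\cup Y_{1-p}$ is projected from $z$ into a conic. There are at least ten interior planes in $Z$, so a set $Z'$ of five of them has the same $p$. By Lemma~\ref{lem:proj}, there are twisted cubics
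\[
\Gamma_0\supset X_0\cup Y_p\cup Z',\qquad\Gamma_1\supset X_1\cup Y_{1-p}\cup Z'.
\]
Now exchange the roles of $Y$ and $Z$. We obtain a set $Y'\subset Y$ of five planes and two twisted cubics, through $X_0\cup Y'$ and $X_1\cup Y'$, whose union contains $Z$. Six points determine a twisted cubic, so these curves are again $\Gamma_0$ and $\Gamma_1$. Thus $\Gamma_0$ and $\Gamma_1$ share the ten points of $Y'\cup Z'$. They coincide, and they contain $X\cup Y\cup Z$.

Let $n\ge4$ and use induction. The grid on each interior hyperplane $x\in X^a$ satisfies the hypothesis. So the projection of $\bigcup_{b\ne a}X^b$ from $x$ lies on a rational normal curve. By Lemma~\ref{lem:proj}, $\bigcup_{b\ne a}X^b$ itself lies on a rational normal curve. The curves for $a=1$ and $a=2$ share at least $12(n-2)\ge n+3$ points, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let all $m_a\ge2$. By Theorem~\ref{thm:porism}, (i) and (ii) are equivalent and imply (iii). By Lemma~\ref{lem:twist}, (iii) implies (iv). If (i) holds, then the lines on each interior plane are tangent to a conic, by Proposition~\ref{prop:rnc}(iii). So (v) follows from Theorem~\ref{thm:porism} for $n=2$.

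Assume (iv) or (v). For $n=2$, Lemma~\ref{lem:planar} shows that all interior vertices are Koenigs vertices. Adjacent ones share five lines, and (i) follows. For $n\ge3$, every interior plane carries a non-zero field. By Lemma~\ref{lem:planar}, its line grid is a checkerboard grid. If all $m_a\ge11$, then Proposition~\ref{prop:rigid} gives (i).
\end{proof}

\subsection{Arbitrary instances in $3$-space}\label{sec:space}

For an instance in $\PP^3$, call an interior plane a \emph{fault} if the trace on it is non-zero. Two neighbouring quadrics are distinct exactly when their common facet is a fault.

\begin{thm}\label{thm:space}
Consider any instance of touching inscribed quadrics on a generic grid in $\PP^3$ with all $m_a\ge11$. Then at least one of the following holds.
\begin{enumerate}
\item All planes of the grid osculate a twisted cubic.
\item There is at most one fault. So the instance consists of a single quadric, or of one quadric on each side of the fault.
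\item There is a twisted cubic whose osculating planes include all the faults and are tangent to all quadrics of the instance.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that (i) and (ii) fail. By Theorem~\ref{thm:main} the field $Q$ is not twisted. By Lemma~\ref{lem:twist}, its trace on a fault $w$ is the same form $K_w$ in all cells. This form vanishes on the two families that do not contain $w$. By genericity it has rank $3$, so it defines a cone in $\PP(V)$ with vertex $w$. By Proposition~\ref{prop:rnc}(iii), every twisted cubic on this cone passes through $w$. It therefore suffices to find a twisted cubic $\Gamma$ with $Q_c\in I(\Gamma)$ for all $c$.

We use the following observation. Let $w,w'$ be distinct faults with $K_w(w')=K_{w'}(w)=0$, and let $Z$ be a family that contains neither. The two cones intersect in the line $(w,w')$ and a curve of degree at most $3$, which contains $Z$. Such a curve contains at most six generic points unless it is a twisted cubic. So $Z$ lies on a twisted cubic contained in both cones.

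First, suppose that some family $Z$ has no fault. Then the span $L$ of the forms $Q_c$ lies in $I(Z)$. If $\dim L\ge3$, then Theorem~\ref{thm:cast} gives $\Gamma$. Otherwise $L$ is spanned by $K_w,K_{w'}$ for two faults $w,w'$. It is also spanned by $K_w$ and the non-degenerate form of a cell with facet $w$. Hence $K_{w'}(w)=0$. Likewise $K_w(w')=0$, and the observation gives $\Gamma$.

Second, suppose that each of the families $X,Y,Z$ has a fault. Apply the observation to any two faults $y\in Y$ and $z\in Z$. It gives a twisted cubic $\Gamma_X\supset X$ on $K_y$ and $K_z$. This curve is determined by $X$, so it passes through all the faults. Define $\Gamma_Y$ and $\Gamma_Z$ likewise. If there are at least six faults, then $\Gamma_X=\Gamma_Y$.

Otherwise two families, say $X$ and $Y$, have at most two faults each. The faults cut each family into runs of consecutive planes, where a fault is counted in both adjacent runs. Both $X$ and $Y$ have a run of at least five planes. Take a cell $c$ within these two runs. Then $Q_c$ vanishes on both runs and on a run of $Z$, and every run contains a fault. So $Q_c$ vanishes at seven points of $\Gamma_X$ and at seven points of $\Gamma_Y$. Both curves therefore lie in the intersection of $Q_c$ and $K_z$, which is a curve of degree $4$. Again $\Gamma_X=\Gamma_Y$.

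Put $\Gamma:=\Gamma_X=\Gamma_Y$. Each $K_w$ vanishes on $X$ or on $Y$, and hence on $\Gamma$. So all the forms $Q_c$ agree on $\Gamma$. Every plane of $X$ is a facet of some cell, so they all vanish on $X$, and hence on $\Gamma$.
\end{proof}

\subsection{Necessity of the hypotheses}\label{sec:examples}

Let $n\ge3$. The first example shows that Theorem~\ref{thm:main} needs a bound on the size.

\begin{ex}
\emph{A general $2\times\dots\times2$ grid admits a twisted instance, but its hyperplanes do not osculate a rational normal curve.}

Since $3d\le\binom{d+2}2$, on each interior flat of dimension $d$ the $3d$ hyperplanes of a general grid impose independent conditions on dual quadrics. For $d=n$ this excludes a rational normal curve, because $3n>2n+1$. By downward induction on $S\subset\{1,\dots,n\}$, it also allows us to choose dual quadrics $K_S$ in $\bigcap_{a\in S}x^a_1$ such that $K_{\{1,\dots,n\}}\ne0$ and
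\[
K_S(x^b_0)=K_S(x^b_1)=0,\qquad K_S(x^b_2)=-K_{S\cup\{b\}}(x^b_2)\qquad\text{for all }b\notin S .
\]
Then $Q_c:=\sum_{S\subset\{a\,:\,c_a=2\}}K_S$ is a field with twist $K_{\{1,\dots,n\}}$.

As $3n<\binom{n+2}2$, the hyperplanes are zeros of a common form $Q^0\ne0$. For a general grid, $Q^0$ can be taken to be inscribed in every cell. Indeed, among grids that impose independent conditions this is a Zariski open condition, and it holds for $3n$ general tangent hyperplanes of a fixed non-degenerate quadric. Then $Q^0+\varepsilon Q_c$ is a twisted instance for small $\varepsilon\ne0$.
\end{ex}

The next example shows that, in the definition of strictness, planes cannot be replaced by flats of higher dimension.

\begin{ex}\label{ex:cusp}
\emph{There are generic grids of every size whose hyperplanes do not osculate a rational normal curve, and which admit an instance whose traces on all interior flats of dimension at least $3$ are non-zero in every cell.} For $n\ge4$, neighbouring quadrics are then distinct.

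Take hyperplanes $y(t)=(1,t,\dots,t^{n-1},t^{n+1})$ with distinct positive parameters. By Descartes' rule of signs they are generic. The restrictions of quadratic forms to this curve are spanned by $2n+2$ monomials. By the same rule, the hyperplanes impose $2n+2$ conditions on dual quadrics, so they do not lie on a rational normal curve. Writing forms as polynomials $Q(y(s),y(t))$, put
\[
Q^\varepsilon:=\sum_{j\in\{0,2,3,\dots,n-1,n+1\}}q_js^jt^{n+1-j}+\varepsilon(s-t)^2,\qquad q_j=q_{n+1-j}\ne0,\quad\sum_jq_j=0 .
\]
This form vanishes on the curve, and its determinant has a simple zero at $\varepsilon=0$. For small $\varepsilon\ne0$ it is inscribed in every cell.

Let $\Phi$ be an interior flat of dimension $d\ge3$. The projection of the curve from the $n-d$ hyperplanes that define $\Phi$ is parametrised by polynomials of degree at most $d+1$. Since $\binom{d+2}2>2d+3$, some dual quadric $K\ne0$ in $\Phi$ vanishes on the curve. Formula \eqref{eq:orthant} gives a field with trace $K$ on $\Phi$. Adding to $Q^\varepsilon$ a small general linear combination of these fields, one for each $\Phi$, gives the required instance.
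\end{ex}

Finally, without strictness even the most direct analogue of the planar theorem fails.

\begin{ex}
\emph{There are arbitrarily large generic grids that admit an instance, although no non-zero dual quadric vanishes on all the hyperplanes.}

Choose $X^2,\dots,X^n$ as in Example~\ref{ex:cusp}, and let $x^1_i:=y(\infty)=(0,\dots,0,1)$ for one interior index $i$. This hyperplane is in the kernel of $(s-t)^2$. So $Q^\varepsilon$ and $Q^{2\varepsilon}$ touch it at the same point, and $Q^\varepsilon(y(\infty),y(t))=q_{n+1}\ne0$. For $j<i$, let $x^1_j$ be general tangent hyperplanes of $Q^\varepsilon$. For $j>i$, let them be general tangent hyperplanes of $Q^{2\varepsilon}$. The two quadrics, one on each side of $x^1_i$, form an instance. If $i$ and $m_1-i$ are at least $\binom{n+2}2-1$, then the hyperplanes on each side determine their quadric. Since the two quadrics are distinct, there is no common one.
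\end{ex}

\end{document}
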